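\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\SL{\mathrm{SL}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rate of convergence for periods of cusp forms]{On the rate of convergence in the distribution of periods of holomorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F67 (primary), 11L05, 11K38 (secondary)}

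\begin{abstract}
Nordentoft determined the limiting distribution of the periods of a cusp form of weight $k\geq 4$ and level $N$ at the cusps of denominator $c\to\infty$. We prove this limit law with a power saving, uniformly in the box, the form and the level. We also determine the size of the best exponent that is valid for all forms of a given weight and level: it has order $1/N$ for prime $N$, and it is $N^{-1+o(1)}$ in general. Square root cancellation fails even for a fixed box and a Hecke newform. For Lipschitz test functions, by contrast, the exact exponent is $1/2$ for every form. The proofs rest on a study of the level sets of Eichler integrals through harmonic measure and the spectrum of the modular curve.
\end{abstract}
\maketitle

\section{Introduction}
The periods of a holomorphic cusp form describe its class in Eichler--Shimura cohomology, and they determine the critical values of its twisted $L$-functions. In weight $2$ they are the modular symbols, which are asymptotically normal by work of Petridis and Risager \cite{PeRi}. Nordentoft \cite{No} showed that in weight $k\geq4$ they obey a quite different limit law, which comes from the equidistribution of modular inverses on a torus.

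This paper is about the error term in that law. The arithmetic input is Weil's bound for Kloosterman sums, so one might expect to save a fixed power of the denominator, ideally its square root. We show that there is always a power saving. We also show that the expectation is false, and that the exponent has to depend on the level.

\subsection{A toy example}
Let $b\geq3$ be a prime, let $\mathcal K\subset[0,1]$ be the Cantor set of numbers that can be written in base $b$ without the digit $1$, and let $g(x)$ be the distance from $x$ to $\mathcal K$. The values of $g$ at the reduced fractions $a/c$ have a limit law which gives no mass to $0$. For $c=b^n$, however, the proportion of fractions with $g(a/c)=0$ is $\gg c^{\dim\mathcal K-1}$. So one large level set makes the convergence slow, although the fractions are very evenly spread and $g$ is Lipschitz. We will see that Eichler integrals can have level sets of this kind, and we will bound how large they can be.

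\subsection{The periods and their limit law}
Let $f(z)=\sum_{n\ge1}a_f(n)e(nz)$ be a non-zero element of $\mathcal S_k(\Gamma_0(N))$, where $k\geq4$ is even and $e(z)=e^{2\pi iz}$. For $N\mid c$ we give $\Omega_c=\{a/c: 0\le a<c,\ (a,c)=1\}$ the uniform probability measure. The normalized period vector at $r\in\Omega_c$ is
$$\tilde u_f(r)=\frac{1}{C_kc^{k-2}}\Big(\int_r^\infty f(z)z^j\,dz\Big)_{0\le j\le k-2}\in\C^{k-1},\qquad C_k=\frac{i^{k+1}(k-2)!}{(2\pi)^{k-1}}.$$
Let $Y,Z$ be independent and uniform on $[0,1)$, and put
$$E_f(y)=\sum_{n\geq1}\frac{a_f(n)e(ny)}{n^{k-1}},\qquad F(y,z)=E_f(y)\,(1,z,\dots,z^{k-2}).$$
Thus $E_f(y)$ is the additive twist $L(f,y,k-1)$, or equivalently the Eichler integral of $f$ on the real line. For $A\subset\C^{k-1}$ we define
$$\Delta_f(c;A)=\PP_{\Omega_c}(\tilde u_f\in A)-\PP(F(Y,Z)\in A),\qquad \Delta_f(c)=\sup_{A\text{ a box}}|\Delta_f(c;A)|.$$
A box is a product of $2k-2$ real intervals. The values of $\tilde u_f$ and $F$ are bounded, so it does not matter whether unbounded intervals are allowed.

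The main theorem of Nordentoft \cite[Theorem 1.1]{No} says that $\Delta_f(c;A)=o(1)$ as $c\to\infty$, for a fixed form $f$ and a fixed box $A$. (The constant $C_k$ is printed differently in the arXiv version of \cite{No}. Lemma \ref{approx} shows that the value above is the one that matches $F$.)

\subsection{Results for $\Gamma_0(N)$}
Let $\mu$ be the hyperbolic area and let $V=\frac\pi3N\prod_{p\mid N}(1+1/p)$ be the area of $\Gamma_0(N)\backslash\HH$. We write $\|f\|_p$ for the $L^p$-norm of $y^{k/2}|f|$ with respect to the probability measure $\mu/V$, and we put
$$\kappa(f)=\|f\|_4^4/\|f\|_2^4 .$$
One always has $1\le\kappa(f)\ll_kV$ (Lemma \ref{sup}). Our main result is the following.

\begin{thm}\label{main}
For every even $k\geq4$ there are constants $\delta_k,B_k>0$ with the following property. Let $0\neq f\in\mathcal S_k(\Gamma_0(N))$, let $N\mid c$, and let $A\subset\C^{k-1}$ be an intersection of $J$ real half-spaces, each open or closed. Then
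\begin{equation}\label{main1}
\Delta_f(c;A)\ll_kJ\,c^{-\delta_k/V}.
\end{equation}
If $c\geq N^{B_k}$, then we also have
\begin{equation}\label{main2}
\Delta_f(c;A)\ll_kJ\,c^{-\delta_k/\kappa(f)}.
\end{equation}
In particular $\Delta_f(c)$ satisfies these bounds without the factor $J$.
\end{thm}

The decay of the exponent with the level cannot be avoided.

\begin{thm}\label{sharp}
There are absolute constants $C,N_0$ with the following property. Let $k\geq4$ be even, let $N\geq N_0$, and put $B=C^{\omega(N)}$, where $\omega(N)$ is the number of primes dividing $N$. Then there is a non-zero $f\in\mathcal S_k(\Gamma_0(N))$ such that
\begin{enumerate}[(i)]
\item $\Delta_f(c)\geq B^{-1}c^{-B/N}$ for every multiple $c$ of $N$;
\item there is a fixed box $A$ with $\limsup_{c\to\infty}c^{B/N}\Delta_f(c;A)=\infty$.
\end{enumerate}
\end{thm}

Since $B=N^{o(1)}$, the best exponent that is valid for all forms of weight $k$ and level $N$ is $N^{-1+o(1)}$. For prime $N\ge N_0$ the two theorems match up to constants:
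$$c^{-C/N}\ll\sup_{f}\Delta_f(c)\ll_kc^{-\delta_k/(2N)}\qquad\text{for all multiples $c$ of $N$}.$$
So along large prime levels, the limit law holds uniformly in the form and the box if and only if $(\log c)/N\to\infty$.

One could still hope for square root cancellation when $f$ is a newform. This is false as well.

\begin{thm}\label{five}
Let $f=q\prod_{n\geq1}(1-q^n)^4(1-q^{5n})^4$, $q=e(z)$, be the newform of weight $4$ and level $5$. There is a fixed box $A$ with $\limsup_{c\to\infty}c^{2/7}\Delta_f(c;A)=\infty$.
\end{thm}

\begin{remark}
Apart from \cite{No}, the closest earlier work is that of Bettin and Drappeau \cite{BeDr} on quantum modular forms of non-zero weight. For $N=1$ they prove that the real projections of $E_f(Y)$ have no atoms. Proposition \ref{small} below is a quantitative version of this for every level. We know of no earlier rate of convergence for boxes. The central values of additive twists are a separate matter, as they have Gaussian limit laws; see \cite{PeRi,No2,BDL}, and \cite{Fixed} for modular symbols with a fixed denominator.
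\end{remark}

\begin{remark}
For newforms of squarefree level, Khayutin, Nelson and Steiner \cite{KNS} proved $\|f\|_\infty\ll_{k,\eps}V^{1/4+\eps}\|f\|_2$. Since $\kappa(f)\le\|f\|_\infty^2/\|f\|_2^2$, the exponent in \eqref{main2} is $\gg_{k,\eps}N^{-1/2-\eps}$ for these forms.
\end{remark}

\begin{remark}
The forms in Theorem \ref{sharp} come from a level $N$ version of Zagier's sums of powers of quadratic polynomials \cite{Za}; see also \cite{KZ,GKZ}. Both the upper and the lower bound are guided by the relation, due to Patterson \cite{Pa} and Sullivan \cite{Su}, between the size of a limit set and the bottom of the spectrum. We do not use their theorems.
\end{remark}

\subsection{Exponents independent of the level}
The examples above involve boxes with a face in a special position. The obstruction disappears for Lipschitz test functions, for typical boxes, and for newforms of large weight. Let
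$$\mathcal W_f(c)=\sup_\Phi\big|\EE_{\Omega_c}\Phi(\tilde u_f)-\EE\,\Phi(F(Y,Z))\big|$$
be the Wasserstein distance, where $\Phi:\C^{k-1}\to\R$ runs over the $1$-Lipschitz functions.

\begin{thm}\label{typical}
Let $0\ne f\in\mathcal S_k(\Gamma_0(N))$ with $k\geq4$ even, let $N\mid c$, and let $\eps>0$.
\begin{enumerate}[(i)]
\item We have $c^{-1/2}(\log2c)^{-1}\ll_f\mathcal W_f(c)\ll_{k,\eps}\|f\|_\infty\,c^{-1/2+\eps}$. Moreover every bounded box $A$ satisfies
$$\int_{\C^{k-1}}|\Delta_f(c;A+v)|\,dv\ll_{f,A,\eps}c^{-1/2+\eps}.$$
\item There is a null set $\mathcal N_f\subset\R$ such that $\Delta_f(c;A)\ll_{f,A,\eps}c^{-1/3+\eps}$ for every box $A$ whose defining intervals have no endpoint in $\mathcal N_f$.
\item If $f$ is a newform of weight $k\geq10$, then $\Delta_f(c)\ll_{f,\eps}c^{-1/3+\eps}$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (i) improves the error term $c^{-1/6+\eps}$ for the moments in \cite[Theorem 4.1]{No} to $c^{-1/2+\eps}$. The Fourier analysis behind Theorem \ref{typical} is standard. The exponent $1/3$ arises as in Humphries' work \cite{Hu} on the discrepancy of modular inverses, and Wasserstein distances are used for related problems in \cite{KU,BG}. By Theorem \ref{five}, part (iii) is false in weight $4$. We do not know whether it holds in weights $6$ and $8$, nor whether $1/3$ can be replaced by $1/2$ in (ii) and (iii).
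\end{remark}

\subsection{Results for general cofinite Fuchsian groups}
Let $\Gamma$ be a cofinite Fuchsian group with a cusp of width $1$ at $\infty$. For a real number $r=\gamma\infty$, let $c(r)$ be the absolute value of the lower left entry of $\gamma$, and define $\tilde u_f(r)$ with $c(r)$ in place of $c$. Let $\tilde\Omega_X$ be the set of such $r\in[0,1)$ with $c(r)\le X$. The averaged limit law of \cite{No} also holds with a power saving.

\begin{thm}\label{general}
Let $0\neq f\in\mathcal S_k(\Gamma)$ with $k\geq4$ even. There is $\delta>0$ such that, uniformly in boxes $A$ as $X\to\infty$,
$$\PP_{\tilde\Omega_X}(\tilde u_f\in A)=\PP(F(Y,Z)\in A)+O_f(X^{-\delta}).$$
\end{thm}

\section{Preliminaries and Background}
We write $k=2m+2$, $\Gamma=\Gamma_0(N)$, $E=E_f$ and $\phi(z)=(\Im z)^{k/2}|f(z)|$. The hyperbolic distance is $d(z,w)$, and $B(z,R)$ is a hyperbolic ball. Unless we say otherwise, implied constants depend only on $k$ and $\eps$.

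\subsection{Norms of cusp forms}
For $z=x+iy\in\HH$, the map $\sigma_z(w)=x+iy\frac{1+w}{1-w}$ is an isometry from the unit disc to $\HH$ with $\sigma_z(0)=z$, and
\begin{equation}\label{disc}
|f(\sigma_zw)\,\sigma_z'(w)^{m+1}|=\phi(\sigma_zw)\Big(\frac2{1-|w|^2}\Big)^{m+1}.
\end{equation}
The square of the left side is subharmonic, so
\begin{equation}\label{mean}
\phi(z)^2\ll\int_{B(z,1)}\phi^2\,d\mu .
\end{equation}

\begin{lemma}\label{sup}
We have $\|f\|_\infty^2\ll V\|f\|_2^2$, and hence $\kappa(f)\ll V$.
\end{lemma}
\begin{proof}
Let $\phi$ be maximal at $\sigma w$, where $\sigma\in\SL_2(\Z)$ and $w$ lies in the standard fundamental domain. Let $h$ be the width of the cusp $\sigma\infty$. By the maximum principle, $e^{2\pi y/h}\max_x|(f|_k\sigma)(x+iy)|$ is non-increasing in $y$. As $y^{k/2}e^{-2\pi y/h}$ is strictly decreasing for $y\geq kh/4\pi$, we get $\Im w\le kh/4\pi$. The ball $B(\sigma w,1)$ covers each point of $\Gamma\backslash\HH$ at most $O(1+\Im w/h)=O(1)$ times. Now apply \eqref{mean}.
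\end{proof}

\subsection{Additive twists and the Eichler--Shimura isomorphism}
By Hecke's bound $\sum_{n\le X}|a_f(n)|^2\ll_fX^k$, the series $E(z)$ converges absolutely for $\Im z\geq0$. On $\HH$ we have $E^{(k-1)}=(2\pi i)^{k-1}f$, and for real $x$
\begin{equation}\label{eichler}
E(x)=\frac{(2\pi)^{k-1}}{(k-2)!}\int_0^\infty f(x+it)t^{2m}\,dt=-\frac1{C_k}\int_x^\infty f(z)(z-x)^{2m}\,dz .
\end{equation}
For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ and a function $h$ on $\R$, put $(h|\gamma)(x)=(cx+d)^{2m}h(\gamma x)$. A change of variables in \eqref{eichler} gives
$$(E|\gamma-E)(x)=\frac1{C_k}\int_{\gamma^{-1}\infty}^\infty f(z)(z-x)^{2m}\,dz\qquad(\gamma\in\Gamma).$$

Let $\mathcal P$ be the space of real polynomials of degree at most $2m$. A cocycle $\gamma\mapsto P_\gamma\in\mathcal P$ is parabolic if $P_\gamma\in\mathcal P|(\gamma-1)$ for every parabolic $\gamma\in\Gamma$. When the fixed point of $\gamma$ is finite, this says that $P_\gamma$ vanishes there. We use the Eichler--Shimura theorem \cite[Theorem 8.4]{Sh} in the following form: \emph{for every parabolic cocycle there are $f\in\mathcal S_k(\Gamma)$ and $P\in\mathcal P$ such that $P_\gamma=(\Re E_f-P)|(\gamma-1)$ for all $\gamma\in\Gamma$.}

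For $r=\gamma\infty=a/c$ we write $\bar r=\gamma^{-1}\infty=-d/c$, which is well defined modulo $1$. The next lemma is a uniform version of the approximation used in \cite[Section 4]{No}.

\begin{lemma}\label{approx}
We have $E(x)\ll\|f\|_\infty$, and $E(x)-E(x')\ll\|f\|_\infty\,\rho\log(2/\rho)$ whenever $|x-x'|\le\rho\le1$. For $r\in\Omega_c$ and $0\le j\le 2m$,
\begin{equation}\label{uj}
\tilde u_{f,j}(r)=r^jE(\bar r)+O\Big(\|f\|_\infty\log(2c)\sum_{l=1}^jr^{j-l}c^{-2\min(l,m)}\Big).
\end{equation}
In particular $\tilde u_{f,0}(r)=E(\bar r)$ and $\tilde u_f(r)=F(\bar r,r)+O(\|f\|_\infty c^{-2}\log2c)$.
\end{lemma}
\begin{proof}
Assume $\|f\|_\infty=1$. The maximum principle and Cauchy's estimate give
$$|f(x+it)|+t|f'(x+it)|\ll t^{-m-1}e^{-t}.$$
The first two claims follow by inserting this in \eqref{eichler} and splitting the integral at $t=\rho$.

Next, $\int_r^\infty f(z)z^jdz=\sum_{l=0}^j\binom jlr^{j-l}i^{l+1}I_l$ with $I_l=\int_0^\infty f(r+it)t^l\,dt$. By modularity, $f(r+it)=(icv)^kf(\bar r+iv)$ for $v=1/(c^2t)$. This substitution and \eqref{eichler} give $iI_0=C_kc^{2m}E(\bar r)$. For $l\geq1$ we make the substitution only in the range $t\le c^{-2}$, and find
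$$I_l\ll c^{2m-2l}+\int_{c^{-2}}^\infty t^{l-m-1}e^{-t}\,dt\ll c^{2m-2\min(l,m)}\log2c.\qedhere$$
\end{proof}

\subsection{Averaging operators}\label{avg}
Let $(M_Rh)(z)$ be the mean of $h$ over $B(z,R)$. We recall some standard facts \cite[Chapters 1 and 7]{Iw}. The operator $M_R$ commutes with isometries and fixes harmonic functions. It multiplies Laplace eigenfunctions of eigenvalue $s(1-s)$, such as $y^s$, by the mean $\lambda_R(s)$ of $y^s$ over $B(i,R)$. Hence $|\lambda_R(s)|\le\lambda_R(\Re s)$, and on $\R$ the function $\lambda_R$ is strictly convex, with $\lambda_R(s)=\lambda_R(1-s)$ and $\lambda_R(1)=1$.

On $L^2(\Gamma\backslash\HH)$ the operator $M_R$ is a self-adjoint contraction. By Selberg's theorem \cite{Se}, the spectrum of the Laplacian on the orthogonal complement of the constants lies in $[3/16,\infty)$. So the norm of $M_R$ on this complement is at most $\lambda_R(3/4)<1$, for every $N$.

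\subsection{Kloosterman sums}
Let $\nu_c$ be the law of $(\bar r,r)\in(\R/\Z)^2$ for $r\in\Omega_c$. Its Fourier coefficients are normalized Kloosterman sums. Weil's bound \cite[Corollary 11.12]{IK} gives
\begin{equation}\label{weil}
\hat\nu_c(\xi)\ll c^{-1/2+\eps}(\xi_1,\xi_2,c)^{1/2},\qquad\text{so}\qquad\sum_{0<|\xi|\le K}|\hat\nu_c(\xi)|^2\ll c^{-1+\eps}K^2 .
\end{equation}
Fix a smooth probability density $\psi$ with compact support in the open unit disc, and put $\psi_\rho=\rho^{-2}\psi(\cdot/\rho)$.

\begin{lemma}\label{smooth}
Let $0<s<1$ and $0<\rho\le1$. Suppose that $h\in L^2((\R/\Z)^2)$ satisfies $\|h(\cdot+v)-h\|_{L^2}\le H(|v|+\rho)^s$ for all $v$. Then
$$\nu_c(h*\psi_\rho)-\int h\ll_sHc^{-1/2+\eps}\rho^{s-1}.$$
\end{lemma}
\begin{proof}
Parseval's identity with $v=(1/4K,0)$ and $v=(0,1/4K)$ shows that the sum of $|\hat h(\xi)|^2$ over $K\le|\xi|_\infty<2K$ is $\ll H^2(K^{-1}+\rho)^{2s}$. By Cauchy--Schwarz and \eqref{weil}, these frequencies contribute $\ll Hc^{-1/2+\eps}K(K^{-1}+\rho)^s(1+\rho K)^{-2}$. Now sum over $K=1,2,4,\dots$.
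\end{proof}

For a Borel set $\mathcal R\subset(\R/\Z)^2$, let $\partial_\rho\mathcal R$ be the set of centres of the open discs of radius $\rho$ that meet both $\mathcal R$ and its complement.

\begin{lemma}\label{sets}
If $H\geq1$ and $\meas\partial_\rho\mathcal R\le H\rho$ for all $\rho\geq1/c$, then $\nu_c(\mathcal R)-\meas\mathcal R\ll Hc^{-1/3+\eps}$.
\end{lemma}
\begin{proof}
Let $h_+$ and $h_-$ be the indicators of $\mathcal R\cup\partial_\rho\mathcal R$ and $\mathcal R\setminus\partial_\rho\mathcal R$. Then $h_-*\psi_\rho\le\one_{\mathcal R}\le h_+*\psi_\rho$, and $h_\pm(\cdot+v)=h_\pm$ outside $\partial_{|v|+\rho}\mathcal R$. Lemma \ref{smooth} with $s=1/2$ bounds the error by $O(H\rho+H^{1/2}c^{-1/2+\eps}\rho^{-1/2})$. Take $\rho=c^{-1/3}$.
\end{proof}

\section{On the level sets of the Eichler integral}\label{levelsets}
In this section we prove the estimate on which Theorem \ref{main} rests. Throughout the section we assume $\|f\|_2=1$.

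\begin{prop}\label{small}
There are $\theta,b>0$, depending only on $k$, such that for all $t\in\R$ and $\eta>0$,
$$\meas\{x\in[0,1]:|\Re E(x)-t|\le\eta\}\ll(V^b\eta)^{\theta/\kappa(f)}.$$
\end{prop}

We first find a large set of points of $\HH$ at which $\phi$ is not dominated by its values elsewhere. Seen from such a point, the set in the proposition has a hole of definite size. The spectral gap then allows us to multiply the gains from the holes at all scales.

\subsection{Finding holes}
Put $\phi^*(z)=\sup_{w\in\HH}\phi(w)e^{-\frac34d(z,w)}$. This is a continuous $\Gamma$-invariant function.

\begin{lemma}\label{good}
There is a constant $L$, depending only on $k$, such that the set
$$\mathcal G=\{z\in\HH:\phi(z)\geq1/2,\ \phi^*(z)\le L\phi(z)\}$$
satisfies $\mu(\Gamma\backslash\mathcal G)/V\geq1/(4\kappa(f))$.
\end{lemma}
\begin{proof}
By \eqref{mean}, $\phi^*(z)^2\ll\int_\HH\phi(w)^2e^{-\frac32d(z,w)}d\mu(w)$. The radial kernel $e^{-\frac32d}$ is integrable on $\HH$, so the mean of $(\phi^*)^2$ over $\Gamma\backslash\HH$ is $O(1)$. Hence, for large $L$, the set where $\phi^*>L\phi$ contributes at most $1/4$ to $\|f\|_2^2=1$. So does the set where $\phi<1/2$. Therefore $\mathcal G$ contributes at least $1/2$, and the claim follows from Cauchy--Schwarz.
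\end{proof}

\begin{lemma}\label{hole}
Let $z=x+iy\in\mathcal G$ and $t\in\R$. There is an arc $I$ of the unit circle, of length $\gg1$, such that $|\Re E(\sigma_zw)-t|\gg y^m$ for all $w\in I$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_z$, so that $\sigma'(w)=2iy(1-w)^{-2}$. The function
$$G(w)=(E(\sigma w)-t)\,\sigma'(w)^{-m}$$
is holomorphic in the disc and continuous on its closure. By Bol's identity,
$$G^{(2m+1)}(w)=(2\pi i)^{k-1}f(\sigma w)\sigma'(w)^{m+1}.$$
We have $e^{d(z,\sigma w)}\le2/(1-|w|)$ and $m+1\le2m$. So \eqref{disc} and the definition of $\mathcal G$ give
$$|G^{(2m+1)}(0)|\asymp\phi(z),\qquad G^{(2m+1)}(w)\ll\phi(z)(1-|w|)^{-2m-3/4}.$$
Write $G=G_0+G_1$, where $G_0$ is the Taylor polynomial of degree $2m$ at $0$. Integrating $2m$ times gives $G_1'(w)\ll\phi(z)(1-|w|)^{-3/4}$. By the Hardy--Littlewood theorem \cite[Theorem 5.1]{Du}, this implies that $G_1$ has H\"older norm $\|G_1\|_{C^{1/4}}\ll\phi(z)$ on the circle.

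For $|w|=1$ we have $iw\sigma'(w)=2y/|1-w|^2$, which is real. Therefore
\begin{equation}\label{hdef}
h(w):=\Re\big((iw)^{-m}G(w)\big)=(\Re E(\sigma w)-t)\Big(\frac{|1-w|^2}{2y}\Big)^m .
\end{equation}
The function $(iw)^{-m}G(w)$ has only frequencies $\geq-m$, so its conjugate has only frequencies $\le m$. The Fourier coefficient of $h$ at $m+1$ thus has absolute value $|G^{(2m+1)}(0)|/(2\,(2m+1)!)$. It follows that $\max|h|\gg\phi(z)$.

Split $h=h_0+h_1$ according to $G=G_0+G_1$. Then $\|h_1\|_{C^{1/4}}\ll\phi(z)\ll\max|h|$. Also $h_0$ is a trigonometric polynomial of degree at most $m$ with $\max|h_0|\ll\max|h|$. Hence $\|h\|_{C^{1/4}}\ll\max|h|$. So on an arc $I$ of length $\gg1$ we have $|h|\geq\frac12\max|h|\gg1$. The claim now follows from \eqref{hdef}.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
Let $\mathcal E=\{x\in\R:|\Re E(x)-t|\le\eta\}$, and let $v:\HH\to[0,1]$ be the Poisson integral of $\one_{\mathcal E}$. Put $y_0=C_1\eta^{1/m}$, with $C_1$ large in terms of $k$.

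\emph{Step 1: a gain at one scale.} Let $z\in\mathcal G$ with $\Im z\geq y_0$. By Lemma \ref{hole}, the set $\sigma_z^{-1}\mathcal E$ misses an arc of length $\gg1$. Let $w_0$ be the midpoint of this arc. We have
$$v(\sigma_zw)=\frac1{2\pi}\int_{\sigma_z^{-1}\mathcal E}\frac{1-|w|^2}{|w-\zeta|^2}\,|d\zeta| .$$
If $|w-w_0|$ is small enough in terms of $k$, the integrand is at most $1/2$, and so $v(\sigma_zw)\le v(z)/2$. Hence there is $R$, depending only on $k$, such that $v\le v(z)/2$ on a ball of radius $1$ inside $B(z,R)$.

Write $M=M_R$ and $\lambda=\lambda_R(3/4)$. Since $Mv=v$, at every $z\in\HH$ we have
$$M(v^2)(z)=v(z)^2+M\big((v-v(z))^2\big)(z).$$
The last term is non-negative, and at the points considered above it is $\gg v(z)^2$. So there is $\tau\in(0,(1-\lambda^2)/2]$, depending only on $k$, such that
$$v^2\le\chi\,M(v^2)\quad\text{on }\{\Im z\geq y_0\},\qquad\text{where }\chi=1-\tau\one_{\mathcal G}.$$
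The points of $B(z,R)$ have imaginary part at least $e^{-R}\Im z$. By induction on $n\geq0$,
\begin{equation}\label{iter}
v^2\le(\chi M)^n1\quad\text{on }\{\Im z\geq y_0e^{nR}\}.
\end{equation}
The right side is $\Gamma$-invariant, although $v$ is not.

\emph{Step 2: the norm of $\chi M$.} We work in $L^2(\Gamma\backslash\HH,\mu/V)$ and put $p=\mu(\Gamma\backslash\mathcal G)/V$. Let $h=\alpha+h_0$ be a unit vector, where $\alpha$ is constant and $h_0$ has mean zero. Then $\|Mh_0\|\le\lambda\|h_0\|$. We also have $\chi^2\le1-\tau\one_{\mathcal G}$ and $|Mh|^2\geq\frac12|\alpha|^2-|Mh_0|^2$. Hence
$$\|\chi Mh\|^2\le1-(1-\lambda^2)\|h_0\|^2-\tfrac12\tau p|\alpha|^2+\tau\|h_0\|^2\le1-\tfrac12\tau p .$$
By Lemma \ref{good}, $\|\chi M\|\le\exp(-\tau/(16\kappa(f)))$.

\emph{Step 3: conclusion.} The strip $\mathcal H=\{0\le\Re z<1,\ \Im z>1\}$ has area $1$ and injects into $\Gamma\backslash\HH$. So $V\one_{\mathcal H}$ has mean $1$ and norm $V^{1/2}$. Thus $\|M^{n_0}(V\one_{\mathcal H})\|\le2$ for some $n_0\ll1+\log V$. As $\mathcal E$ is periodic, $\int_0^1v(x+iy)\,dx=\meas(\mathcal E\cap[0,1])$ for every $y>0$. Put $n=\lfloor R^{-1}\log(1/y_0)\rfloor-n_0$. If $n\geq0$, then \eqref{iter} and $\chi\le1$ give
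$$\meas(\mathcal E\cap[0,1])^2\le\int_{\mathcal H}v^2\,d\mu\le\big\langle M^{n_0}(\chi M)^n1,V\one_{\mathcal H}\big\rangle\le2\exp\Big(-\frac{n\tau}{16\kappa(f)}\Big).$$
The final bound is trivially true if $n<0$. Since $n\geq\frac1{mR}\log\frac1{V^b\eta}-O(1)$ for a suitable $b$, and $\kappa(f)\geq1$, the proposition follows.\qed

\section{On the rate of convergence for the Eichler--Shimura map}
In this section $(y,z)$ denotes a pair of real variables, as in the definition of $F$.

\subsection{Lipschitz test functions}
\begin{proof}[Proof of Theorem \ref{typical}(i)]
For the upper bound we may assume $\|f\|_\infty=1$, $\Phi(0)=0$, $c>1$ and $\eps<1/4$. By Lemma \ref{approx} it suffices to bound $\nu_c(h)-\int h$ for $h=\Phi\circ F$. By the same lemma, $h$ has bounded $C^s$-norm on $\R/\Z\times[0,1]$, where $s=1-\eps$. Write
$$h(y,z)=h_1(y,z)+zh_2(y),\qquad h_2(y)=h(y,1)-h(y,0).$$
Then $h_1$ has bounded $C^s$-norm on the torus, so $h_1=h_1*\psi_{1/c}+O(c^{-s})$. By Lemma \ref{smooth}, $h_1$ contributes $O(c^{-1/2+2\eps})$.

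We expand $h_2$ in a Fourier series. The constant term contributes no error, since $\nu_c(z)=1/2$. The discrete Fourier coefficients of $a\mapsto a/c$ on $\{0,\dots,c-1\}$ have $\ell^1$-norm $O(\log c)$, so \eqref{weil} gives $\nu_c(z\,e(ny))\ll c^{-1/2+2\eps}(n,c)^{1/2}$. By Cauchy--Schwarz on dyadic blocks,
$$\sum_{n\ne0}|\hat h_2(n)|(n,c)^{1/2}\ll\sum_{K=1,2,4,\dots}K^{-s}(Kc^\eps)^{1/2}\ll c^\eps .$$
This proves the upper bound.

For the statement about translates, put $\Phi(u)=\int\sgn(\Delta_f(c;A+v))\one_{A+v}(u)\,dv$. This function is Lipschitz with constant $O_A(1)$. The difference of its two expectations is $\int|\Delta_f(c;A+v)|\,dv$.

For the lower bound we let constants depend on $f$. The function $\Re E$ is continuous and not constant, so its range contains a closed interval of positive length that avoids $0$. For small $\rho$, choose $\gg1/\rho$ points $y_i$ at which the values of $\Re E$ are $\rho$-separated and lie in this interval. Let $z_j$ run over the multiples of $\rho$ in $[0,1/2]$. The first two coordinates show that the points $F(y_i,z_j)$ are $\alpha\rho$-separated for some $\alpha\gg1$.

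Choose $\rho\asymp c^{-1/2}$ so that there are at least $2c$ of these points. Then at least $c$ of them have distance $\geq\alpha\rho/2$ from $\tilde u_f(\Omega_c)$. By Lemma \ref{approx}, $F(Y,Z)$ lies within $\alpha\rho/4$ of any given one with probability $\gg\rho^2/\log(1/\rho)$. Taking for $\Phi$ the distance to $\tilde u_f(\Omega_c)$, we get $\mathcal W_f(c)\gg c\rho^3/\log(1/\rho)$, as claimed.
\end{proof}

\subsection{Arbitrary boxes}
\begin{proof}[Proof of Theorem \ref{main}]
The class of sets $A$ is invariant under dilations, so we may assume $\|f\|_2=1$. Let $\ell(u)=\Re\sum_j\alpha_ju_j$ with $\sum|\alpha_j|^2=1$, and let $P(z)=\sum\alpha_jz^j$. Then $\ell(F(y,z))=\Re(P(z)E(y))$.

Let $0<\eta\le1$. The set of $z\in[0,1]$ with $|P(z)|\le\eta^{1/2}$ has measure $\ll\eta^{1/(4m)}$, as one sees by Lagrange interpolation at $2m+1$ well-spaced points of the set. For every other $z$ we apply Proposition \ref{small} to the form $fP(z)/|P(z)|$. Uniformly in $\ell$ and $t$, this gives
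\begin{equation}\label{slab}
\PP\big(|\ell(F(Y,Z))-t|\le\eta\big)\ll\eta^{1/(4m)}+(V^b\eta^{1/2})^{\theta/\kappa(f)} .
\end{equation}

Let $A$ be defined by the conditions $\ell_i\le t_i$ or $\ell_i<t_i$ for $1\le i\le J$, with $\ell_i$ normalized as above. The function $\Psi=\max_i(\ell_i-t_i)$ is $1$-Lipschitz. Composing it with piecewise linear cutoffs, we obtain $\eta^{-1}$-Lipschitz functions $0\le\Phi_-\le\one_A\le\Phi_+\le1$ which agree where $|\Psi|>\eta$. Therefore
\begin{equation}\label{sandwich}
|\Delta_f(c;A)|\le\eta^{-1}\mathcal W_f(c)+\sum_{i=1}^J\PP\big(|\ell_i(F(Y,Z))-t_i|\le\eta\big).
\end{equation}
Theorem \ref{typical}(i) and Lemma \ref{sup} give $\mathcal W_f(c)\ll V^{1/2}c^{-2/5}$. With $\eta=c^{-1/5}$ we obtain
$$\Delta_f(c;A)\ll V^{1/2}c^{-1/5}+Jc^{-1/(20m)}+J(V^bc^{-1/10})^{\theta/\kappa(f)} .$$
Since $V\ll N^2$ and $\kappa(f)\geq1$, this proves \eqref{main2} for suitable $B_k$ and $\delta_k$. After decreasing $\delta_k$, Lemma \ref{sup} gives \eqref{main1} for $c\geq N^{B_k}$. For $c<N^{B_k}$ we have $c^{-\delta_k/V}\gg1$, so \eqref{main1} is trivial.
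\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Here constants may depend on $f$ and $\Gamma$. By Shimizu's lemma, $c(r)\geq1$ and the strip $\mathcal H$ injects into $\Gamma\backslash\HH$. So Lemma \ref{approx}, Section \ref{levelsets} and \eqref{slab} hold with the same proofs, once Selberg's bound is replaced by the spectral gap of $\Gamma$.

By \cite[Section 2.2]{No}, which builds on \cite{GS}, we have $\#\tilde\Omega_X\asymp X^2$, and there is $\delta_1>0$ such that
$$\sum_{r\in\tilde\Omega_X}e(\xi_1\bar r+\xi_2r)\ll(1+|\xi_1|)(1+|\xi_2|)X^{2-\delta_1}\qquad(0\ne\xi\in\Z^2).$$
By the Erd\H{o}s--Tur\'an--Koksma inequality, the points $(\bar r,r)$ have discrepancy $O(X^{-\delta_2})$ with respect to rectangles, for some $\delta_2>0$. Cut $[0,1)^2$ into $K^2$ equal squares. On each of them $F$ varies by $O(K^{-1/2})$, and the error in Lemma \ref{approx} has mean $O(X^{-1})$. So the Wasserstein distance is $\ll K^2X^{-\delta_2}+K^{-1/2}+X^{-1}$. Now apply \eqref{slab} and \eqref{sandwich}, taking $K$ and $1/\eta$ to be suitable small powers of $X$.
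\end{proof}

\subsection{Typical boxes and newforms}
\begin{proof}[Proof of Theorem \ref{typical}(ii)]
Let $\mathcal N_f$ be the set of points at which the distribution function of some real coordinate of $F(Y,Z)$ fails to have a finite derivative. It is a null set by Lebesgue's theorem. Let $A$ be as in the statement, and let constants depend on $f$ and $A$. Then $F(Y,Z)$ lies within $\eta$ of one of the hyperplanes bounding $A$ with probability $O(\eta)$.

Let $A_+$ and $A_-$ be obtained by moving all faces of $A$ outwards, respectively inwards, by $1/c$. Put $\mathcal R_\pm=F^{-1}(A_\pm)$. For large $c$, Lemma \ref{approx} gives $\nu_c(\mathcal R_-)\le\PP_{\Omega_c}(\tilde u_f\in A)\le\nu_c(\mathcal R_+)$. Also $\meas\mathcal R_\pm=\PP(F(Y,Z)\in A)+O(1/c)$. If $\rho\geq1/c$ and $(y,z)\in\partial_\rho\mathcal R_\pm$, then either $z$ is within $\rho$ of an integer, or $F(y,z)$ is within $O(\rho\log2c)$ of one of the hyperplanes. So Lemma \ref{sets} applies with $H\ll\log2c$.
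\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}(iii)]
We have $a_f(1)=1$ and $|a_f(n)|\le d(n)n^{(k-1)/2}$ by Deligne's bound \cite{De}, where $d(n)$ is the divisor function. Let $g=\Re(e^{i\alpha}E)$ with $\alpha\in\R$, and put $\beta=2\pi y+\alpha$. For $k\geq10$,
$$\Big|\frac{g'(y)}{2\pi}+\sin\beta\Big|\le\zeta(\tfrac72)^2-1<0.27,\qquad\Big|\frac{g''(y)}{4\pi^2}+\cos\beta\Big|\le\zeta(\tfrac52)^2-1<0.8 .$$
Either $|\sin\beta|\geq1/2$ or $|\cos\beta|>0.86$. So $[0,1]$ splits into $O(1)$ intervals, on each of which $|g'|\gg1$ or $|g''|\gg1$. Hence $g$ has $O(1)$ intervals of monotonicity, and $\meas\{y\in[0,1]:|g(y)-t|\le\eta\}\ll\eta^{1/2}$ uniformly in $t$.

A box is defined by $O(1)$ conditions $\Re(e^{i\alpha}u_j)\le t$ or $\Re(e^{i\alpha}u_j)<t$. Let $\mathcal R_\pm$ be defined by the corresponding conditions $z^j(g(y)\mp1/c)\le t$. Up to null sets $\mathcal R_-\subset F^{-1}(A)\subset\mathcal R_+$, and $\meas(\mathcal R_+\setminus\mathcal R_-)\ll c^{-1/2}$. If $r\geq c^{-1/3}$ and $c$ is large in terms of $f$, then \eqref{uj} gives $|\tilde u_{f,j}(r)-r^jE(\bar r)|<r^j/c$. The remaining $r$ have probability $O(c^{-1/3+\eps})$. So up to this error, $\PP_{\Omega_c}(\tilde u_f\in A)$ lies between $\nu_c(\mathcal R_-)$ and $\nu_c(\mathcal R_+)$.

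Finally, split the range of $y$ into $O(1)$ intervals on which all the functions $g\mp1/c$ are monotone and of constant sign. Over each interval, $z^j(g(y)\mp1/c)$ is monotone in each variable. Thus the boundary of $\mathcal R_\pm$ lies in $O(1)$ monotone curves, and Lemma \ref{sets} applies with $H\ll1$.
\end{proof}

\section{On forms with slow convergence}
Given $f\neq0$ and $t\in\R$, let $n(c)$ be the number of $r\in\Omega_c$ with $\Re E_f(\bar r)=t$. Consider the two boxes $A_\pm=\{u:\pm(\Re u_0-t)\geq0\}$. By Proposition \ref{small} the limit law gives no mass to their common face. Since $\tilde u_{f,0}(r)=E_f(\bar r)$, we get
\begin{equation}\label{face}
\Delta_f(c;A_+)+\Delta_f(c;A_-)=\frac{n(c)}{\#\Omega_c}\geq\frac{n(c)}c .
\end{equation}
We will also use the following observation. Let $h$ be bounded and continuous on $\R$, and let $\gamma\infty\neq\infty$. Letting $x\to-d/c$ in $h(x)=(cx+d)^{2m}h(\gamma x)$ shows that
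\begin{equation}\label{vanish}
h|\gamma=h\quad\Longrightarrow\quad h(\gamma^{-1}\infty)=0 .
\end{equation}
In this section all implied constants are absolute, unless indicated otherwise.

\subsection{Construction of the form}
Let $N$ be large. There are at most $2^{\omega(N)+2}$ square classes in $(\Z/4N\Z)^\times$. So two of the first $2^{\omega(N)+2}+1$ primes not dividing $2N$ lie in the same class. Their product $D$ is not a square, and $D\equiv\beta_0^2\pmod{4N}$ for some integer $\beta_0$. Moreover $D\le e^{O(\omega(N))}=N^{o(1)}$.

Let $\mathcal Q$ be the orbit of
$$Q_0(x)=Nx^2+\beta_0x+\frac{\beta_0^2-D}{4N}$$
under the action $Q\mapsto Q^\gamma=(cx+d)^2Q(\gamma x)$ of $\Gamma$. Every $Q=\alpha_Qx^2+\beta_Qx+\cdots$ in $\mathcal Q$ has integer coefficients and discriminant $D$. It satisfies $\alpha_Q\neq0$, $N\mid\alpha_Q$ and $\beta_Q\equiv\beta_0\pmod{2N}$.

Let $\mathcal C_Q$ be the geodesic $|2\alpha_Qz+\beta_Q|=\sqrt D$. Since $4\alpha_QQ(x)=(2\alpha_Qx+\beta_Q)^2-D$, this geodesic passes over $x\in\R$ exactly when $\alpha_QQ(x)<0$. Its height $y_Q(x)$ over $x$ then satisfies
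\begin{equation}\label{height}
y_Q(x)\le\frac{\sqrt D}{2|\alpha_Q|},\qquad|Q(x)|=|\alpha_Q|\,y_Q(x)^2\le\sqrt D\,y_Q(x).
\end{equation}
Following Zagier \cite{Za}, we define
$$g(x)=\sum_{Q\in\mathcal Q}\frac{\sgn\alpha_Q-\sgn Q(x)}2\,Q(x)^m .$$
Only the $Q$ whose geodesic passes over $x$ contribute.

\begin{lemma}\label{zagier}
The function $g$ is continuous, $1$-periodic and not identically zero. It has the following properties.
\begin{enumerate}[(i)]
\item If no $\mathcal C_Q$ passes over $x$ at a height greater than $y$, then $g(x)\ll D(\sqrt D\,y)^m$.
\item If $x$ is a rational number with denominator $c$, then $g(x)\in c^{-2m}\Z$.
\item There are $f\in\mathcal S_k(\Gamma)$ and $t\in\R$ with $\Re E_f=g+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that at most $O(D)$ integral quadratic polynomials of discriminant $D$ have a geodesic that meets a given ball $B(w,1)$. By $\SL_2(\Z)$-invariance we may assume that $w$ lies in the standard fundamental domain. Every $z\in B(w,1)$ then has $\Im z\gg1$ and $\Re z\ll\Im z$. So $|2\alpha z+\beta|=\sqrt D$ forces $\alpha,\beta\ll\sqrt D$, which proves the claim. Splitting the heights dyadically and using \eqref{height}, we get
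$$\sum_{Q:\ 0<y_Q(x)\le y}|Q(x)|^m\ll D(\sqrt D\,y)^m .$$
This proves (i). Together with \eqref{height} it also shows that the series converges absolutely, and uniformly when ordered by $|\alpha_Q|$. The terms with bounded $|\alpha_Q|$ form a locally finite sum of continuous functions, so $g$ is continuous. It is clearly periodic. If $x$ has denominator $c$, then every $Q(x)$ is a non-zero element of $c^{-2}\Z$. Hence only finitely many $\mathcal C_Q$ pass over $x$, and (ii) follows.

To prove (iii), let $\gamma\in\Gamma$. Reindexing the sum by $Q\mapsto Q^\gamma$ gives
$$g|\gamma-g=P_\gamma:=\sum_{Q\in\mathcal Q}\frac{\sgn Q(\gamma^{-1}\infty)-\sgn\alpha_Q}2\,Q^m,$$
where $\sgn Q(\infty)=\sgn\alpha_Q$. The sum is finite, so $\gamma\mapsto P_\gamma$ is a cocycle with values in $\mathcal P$. If $\gamma$ fixes $\infty$, then $P_\gamma=0$. If $\gamma$ is parabolic with finite fixed point $x$, then $cx+d=\pm1$, and so $P_\gamma(x)=0$. Hence the cocycle is parabolic. By the Eichler--Shimura theorem there are $f\in\mathcal S_k(\Gamma)$ and $P\in\mathcal P$ such that $h=\Re E_f-P-g$ satisfies $h|\gamma=h$ for all $\gamma\in\Gamma$. In particular $P$ is periodic, so it is a constant $t$. Now \eqref{vanish} shows that $h$ vanishes on a dense set, and therefore $h=0$.

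It remains to show that $g\neq0$. Let $x_0=-\beta_0/2N$. The term $Q_0$ contributes $(-D/4N)^m$ to $g(x_0)$. If $m$ is odd, all terms are $\le0$, so $g(x_0)<0$. If $m$ is even, the negative terms are those with $\alpha_Q=-jN$, $j\geq1$, and $(j\beta_0+\beta_Q)^2<D$. For each $j$ there is at most one such term, and its absolute value is at most $(D/4jN)^m$. For $j=1$ there is none, because $(\beta_0+\beta_Q)^2\equiv4D\pmod N$ and $4D<N$. Hence $g(x_0)\geq(D/4N)^m\big(1-\sum_{j\geq2}j^{-2}\big)>0$.
\end{proof}

\subsection{A random walk that avoids the geodesics}
Let $\mathcal U$ be the set of points at distance at most $1$ from some $\mathcal C_Q$. The geodesics $\mathcal C_Q$ all project to one closed geodesic. The automorph of $Q_0$ attached to the fundamental solution of Pell's equation lies in $\Gamma$, because $N\mid\alpha_{Q_0}$. By the class number formula its translation length is $\ll\sqrt D\log D$. Hence $2\mu(\Gamma\backslash\mathcal U)\le C_0D$ for an absolute constant $C_0$.

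Put $y_1=2\sqrt D/N$. By \eqref{height} the horoball $\{\Im z>y_1\}$ is disjoint from $\mathcal U$. The strip $\mathcal H_1=\{0\le\Re z<1,\ \Im z>y_1\}$ has area $1/y_1$, and it injects into $\Gamma\backslash\HH$ since $y_1>1/N$. We put
$$\vartheta=4C_0Dy_1\le\frac{e^{O(\omega(N))}}N,\qquad p_0=\frac1{4Vy_1}\geq e^{-O(\omega(N))}.$$
Choose $z_0$ uniformly in $\mathcal H_1$, and then $z_{j+1}$ uniformly in $B(z_j,1)$, with respect to $\mu$. Let $\mathcal A_n$ be the event that $z_0,\dots,z_n\notin\mathcal U$ and $z_n\in\Gamma\mathcal H_1$. On this event no segment $[z_j,z_{j+1}]$ with $j<n$ meets any $\mathcal C_Q$. So $z_n$ lies outside all the half-discs bounded by the $\mathcal C_Q$.

\begin{lemma}\label{survive}
For every even $n$ we have $\PP(\mathcal A_n)\geq p_0(1-\vartheta)^n$.
\end{lemma}
\begin{proof}
We work in $L^2(\Gamma\backslash\HH,\mu)$. Let $\chi=1-\one_{\mathcal U}$ and $\mathcal T=\chi M_1\chi$. This is a self-adjoint contraction, and $\PP(\mathcal A_n)=y_1\langle\mathcal T^n\one_{\mathcal H_1},\one_{\mathcal H_1}\rangle$. Let $\Pi$ be its spectral projection to $[1-\vartheta,1]$. Then
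$$\vartheta\|1-\Pi1\|^2\le\langle1-\mathcal T1,1\rangle\le2\mu(\Gamma\backslash\mathcal U)\le C_0D,$$
so $\|1-\Pi1\|\le\frac12y_1^{-1/2}$. It follows that
$$V^{1/2}\|\Pi\one_{\mathcal H_1}\|\geq\langle\one_{\mathcal H_1},\Pi1\rangle\geq\frac1{2y_1}.$$
For even $n$ the spectral theorem gives $\langle\mathcal T^n\one_{\mathcal H_1},\one_{\mathcal H_1}\rangle\geq(1-\vartheta)^n\|\Pi\one_{\mathcal H_1}\|^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $f$ and $t$ be as in Lemma \ref{zagier}(iii), and put $\lambda=\lambda_1(1/2)<1$. As $N$ is large, $1-\vartheta\geq\lambda^{1/2}$.

(i) Let $N\mid c$, put $y=c^{-3}$, and let $\mathcal X=\{x\in\R/\Z:|g(x)|<c^{-2m}\}$. Suppose that $\mathcal A_n$ holds and $\Im z_n\le y$. Then $\Re z_n\in\mathcal X$, by Lemma \ref{zagier}(i) and because $D^{3/2}=o(N)$. By translation invariance $\Re z_n$ is uniform modulo $1$. Moreover $\EE(\Im z_n)^{1/2}=\lambda^n\EE(\Im z_0)^{1/2}\le2\lambda^n$. Lemma \ref{survive} and Markov's inequality therefore give
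$$\meas\mathcal X\geq p_0(1-\vartheta)^n-2\lambda^ny^{-1/2}$$
for even $n$. Take the least even $n$ with $\lambda^{n/2}\le y$, so that $n\ll\log c$. Then $\lambda^n\le(1-\vartheta)^ny$, and $2y^{1/2}\le p_0/2$ since $N$ is large. Hence
$$\meas\mathcal X\geq\tfrac12p_0(1-\vartheta)^n\geq\tfrac12p_0\,c^{-O(\vartheta)} .$$

Letting $c\to\infty$ shows that $\inf|g|=0$. As $g\neq0$, the function $g$ is not constant, and so $f\neq0$. By Proposition \ref{small} the zero set of $g$ is null. So the limit law gives total mass $\meas\mathcal X$ to the two boxes
$$\{u:0<\pm(\Re u_0-t)<c^{-2m}\}.$$
By Lemma \ref{zagier}(ii), neither box contains a point of $\tilde u_f(\Omega_c)$. Thus $\Delta_f(c)\geq\frac12\meas\mathcal X$, which proves (i) if $C$ is large enough.

(ii) On $\mathcal A_n$, the point $z_n$ lies in a horoball $\{z:\Im\gamma z>y_1\}$ with $\gamma\in\Gamma$. This horoball meets no $\mathcal C_Q$, so it lies outside all the half-discs. Hence either $\gamma$ lies in the stabilizer $\Gamma_\infty$ of $\infty$, or $g(\gamma^{-1}\infty)=0$. For $1/2<s<1$, let $\Sigma_s(z)$ be the sum of $(\Im\gamma z)^s$ over the cosets $\gamma\in\Gamma_\infty\backslash\Gamma$ of these two kinds. For even $n$ we obtain
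\begin{equation}\label{compare}
p_0(1-\vartheta)^n\le\PP(\mathcal A_n)\le y_1^{-s}\,\EE\,\Sigma_s(z_n)=y_1^{-s}\lambda_1(s)^n\,\EE\,\Sigma_s(z_0).
\end{equation}
Unfolding gives
$$\int_0^1\Sigma_s(x+iy)\,dx=y^s+y^{1-s}\int_\R\frac{dx}{(1+x^2)^s}\,\sum_{N\mid c}\frac{n(c)}{c^{2s}} .$$
Suppose that $n(c)\ll_f c^{1-\delta}$ with $0<\delta<1$. Then $\EE\,\Sigma_s(z_0)$ is finite for $1-\delta/2<s<1$. For these $s$, letting $n\to\infty$ in \eqref{compare} and using the convexity of $\lambda_1$ gives
$$1-\vartheta\le\lambda_1(s)\le1-2(1-s)(1-\lambda).$$
Hence $\delta\le\vartheta/(1-\lambda)$. If $C$ and then $N_0$ are chosen large, we have $\vartheta/(1-\lambda)<B/N<1$. So $n(c)c^{B/N-1}$ is unbounded. By \eqref{face}, one of the boxes $A_\pm$ satisfies (ii).
\end{proof}

\subsection{The newform of level five}
Here the large level set contains the limit set of the group generated by
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\5&1\end{pmatrix}.$$
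We estimate its exponent of convergence by hand. Such estimates for Hecke groups go back to Beardon \cite{Be}.

\begin{proof}[Proof of Theorem \ref{five}]
We have $m=1$ and $-1/C_4=4\pi^3i$. For rational $x$ we split the last integral in \eqref{eichler} at the cusp $0$:
$$E(x)=4\pi^3i\int_x^0f(z)(z-x)^2\,dz+4\pi^3\int_0^\infty f(iy)(y+ix)^2\,dy .$$
The first term is invariant under $|U$, because $U$ fixes $0$. Since $f(iy)$ is real, the real part of the second term is $t-\alpha x^2$ for some real constants $t$ and $\alpha$. The polynomial $x^2$ is also invariant under $|U$. So the continuous periodic function $\Re E-t$ is invariant under $\langle T,U\rangle$. By \eqref{vanish}, $\Re E(\gamma^{-1}\infty)=t$ for every $\gamma\in\langle T,U\rangle$ that does not fix $\infty$.

Consider the words $\gamma=U^{n_1}T^{n_2}U^{n_3}\cdots U^{n_l}$ with $l$ odd and all $n_j\neq0$. The lower left entry of $\gamma$ is $\sqrt5K_l$, where
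$$K_{-1}=0,\qquad K_0=1,\qquad K_j=\sqrt5\,n_jK_{j-1}+K_{j-2}.$$
Since $\sqrt5>2$, induction gives $|K_j|>|K_{j-1}|$. In particular $K_l\neq0$. So $T$ and $U$ freely generate a subgroup of $\mathrm{PSL}_2(\Z)$, and distinct words lie in distinct double cosets $\Gamma_\infty\gamma\Gamma_\infty$. They therefore give distinct fractions counted by the numbers $n(c)$.

Let $s>1$. We pair $n_j$ with $-n_j$ and use the convexity of $x\mapsto x^{-s}$. This gives $\sum_{n_j\neq0}|K_j|^{-s}\geq2\zeta(s)5^{-s/2}|K_{j-1}|^{-s}$. Hence
\begin{equation}\label{diverge}
\sum_{5\mid c}\frac{n(c)}{c^s}\geq5^{-s/2}\sum_{l\text{ odd}}\big(2\zeta(s)5^{-s/2}\big)^l .
\end{equation}
At $s=12/7$ we have $5^{s/2}<4$, because $5^6<4^7$. The trapezoid rule gives
$$\zeta(s)\geq1+2^{-s-1}+\frac{2^{1-s}}{s-1}=1+3.3\cdot2^{-12/7}>2,$$
because $3.3^7>4096$. So $2\zeta(s)5^{-s/2}>1$ at $s=12/7$, and by continuity \eqref{diverge} diverges for some $s>12/7$. Thus $n(c)c^{-5/7}$ is unbounded, and the theorem follows from \eqref{face}.
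\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. (3) \textbf{18} (1968), 461--483.
\bibitem{BeDr} S. Bettin and S. Drappeau, \emph{On quantum modular forms of non-zero weights}, arXiv:2210.07854.
\bibitem{BDL} S. Bettin, S. Drappeau and J. Lee, \emph{Central values of additive twists of automorphic $L$-series}, arXiv:2610.42008.
\bibitem{BG} B. Borda and F. Giannoni, \emph{Equidistribution of number theoretic point sets in the torus and the sphere in Wasserstein metric and $L^2$ discrepancy}, arXiv:2610.10881.
\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.
\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{Fixed} \emph{Fixed denominator central limit theorems}, preprint, arXiv:2612.32020.
\bibitem{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. \textbf{71} (1983), 243--250.
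\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.
\bibitem{Hu} P. Humphries, \emph{Distributing points on the torus via modular inverses}, arXiv:2003.09955.
\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.
\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, Modular forms (Durham, 1983), Horwood, 1984, 197--249.
\bibitem{KU} E. Kowalski and T. Untrau, \emph{Wasserstein metrics and quantitative equidistribution of exponential sums over finite fields}, arXiv:2505.22059.
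\bibitem{No} A. C. Nordentoft, \emph{On the distribution of periods of holomorphic cusp forms and zeroes of period polynomials}, Int. Math. Res. Not. IMRN (2021), no. 3, 1980--2006; arXiv:1909.09622.
\bibitem{No2} A. C. Nordentoft, \emph{Central values of additive twists of cuspidal $L$-functions}, J. Reine Angew. Math. \textbf{776} (2021), 255--293.
\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.
\bibitem{PeRi} Y. N. Petridis and M. S. Risager, \emph{Arithmetic statistics of modular symbols}, Invent. Math. \textbf{212} (2018), 997--1053.
\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 1--15.
\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.
\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.
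\bibitem{Za} D. Zagier, \emph{From quadratic functions to modular functions}, Number theory in progress, Vol. 2, de Gruyter, 1999, 1147--1178.
\end{thebibliography}
\end{document}
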